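\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ee}{\mathbf e}
\newcommand{\ra}{\mathrm a}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title[Threshold resonances of Pauli and Dirac operators]
{Threshold resonances of magnetic Pauli and Dirac operators: a proof by min--max}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of Sambou's upper bounds and asymptotic formulas for the
resonances of three-dimensional magnetic Pauli and Dirac operators near the
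thresholds $0$ and $\pm m$. We show that, whatever the sign of the potential, the
resonances near a threshold are purely imaginary in the momentum variable. They can
then be counted by the min--max principle. The same argument removes the logarithm
from the upper bounds and the exceptional coupling constants from the asymptotics.

\medskip\noindent
\textsc{Résumé.} Près des seuils, les résonances des opérateurs magnétiques de Pauli
et de Dirac sont imaginaires pures en la variable d'impulsion. Le principe du
min--max donne alors une preuve courte des théorèmes de Sambou, sans perte
logarithmique ni constante de couplage exceptionnelle.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the resonances of the magnetic Pauli operator near $0$ and of
the magnetic Dirac operator near $\pm m$, for a Hermitian matrix potential $V$ that
decays exponentially along the field. Raikov \cite{Ra} and Tiedra de Aldecoa \cite{Ti}
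showed that the spectral shift function is singular at these thresholds when $V$ has a
sign. Sambou \cite{Sa} proved an upper bound for the number of nearby resonances and,
for $V$ of fixed sign, an asymptotic formula. These results extend those of Bony,
Bruneau and Raikov \cite{BBR1,BBR2} on the Schrödinger operator with constant field.
A class of potentials of indefinite sign, whose resonances near $0$ are all
eigenvalues, was treated later in \cite{Sa2}.

The proof in \cite{Sa} has two separate parts. The upper bound comes from a
determinant and Jensen's inequality. The asymptotics come from the theory of
characteristic values developed in \cite{BBR2}, which rests on resolvent estimates and
index computations along contours. We replace both parts by two elementary
propositions. The point is that, at these thresholds, the Birman--Schwinger operator
stays self-adjoint for imaginary momentum on \emph{both} sheets.
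Proposition~\ref{real} shows that its derivative is negative on its kernel and that
no resonance near the threshold lies off the imaginary axis. Hence the resonances are
counted by the negative eigenvalues of a single self-adjoint operator, and
Proposition~\ref{count} compares that operator with a Toeplitz operator. We know of no
earlier proof along these lines. It does not replace \cite{BBR2} at higher Landau
levels, where this self-adjointness fails.

Several ideas are borrowed. The Birman--Schwinger reduction and the separation of its
singular term are those of \cite{BBR1,Sa}. The use of a definite derivative to locate
and count eigenvalues is classical for self-adjoint operator functions; see
\cite{EL,LLMT}. The end of the proof of Proposition~\ref{real} parallels the reason why
the one-dimensional threshold expansion of Jensen and Nenciu \cite{JN} terminates.
Estimates like \eqref{main} are known for \emph{eigenvalues} when $V$ has a sign
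\cite[Theorem 3.1]{Ra}, \cite{Ti}. The use of a polynomial bound to select the sequence
$(r_l)$ in Theorem~\ref{asy} comes from \cite[Corollary 3.9]{BBR2}. No result on
resonances from these papers is used below.

We work in the setting of \cite{Sa}. Write $x=(x_{12},x_3)\in\R^2\times\R$. The field
is $(0,0,b)$ with $b=\Delta\varphi$ and
$\varphi=\frac14b_0|x_{12}|^2+\tilde\varphi(x_{12})$. Here $b_0>0$, and the real
function $\tilde\varphi\in C^2(\R^2)$ is bounded, as are its first and second
derivatives. Put
\[
\Pi_1=-i\partial_1+\partial_2\varphi,\quad \Pi_2=-i\partial_2-\partial_1\varphi,\quad
\Pi_3=-i\partial_3,\quad \ra=\Pi_1+i\Pi_2 .
\]
Let $p$ be the orthogonal projection in $L^2(\R^2)$ onto the infinite-dimensional space
\[
\ker\ra=\{g\,\mathrm e^{-\varphi}\in L^2(\R^2): g\text{ is entire in }x_1+ix_2\}.
\]
With $\zeta=2b_0\exp(-2(\sup\tilde\varphi-\inf\tilde\varphi))$, one has
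\cite[Section 2.2]{Ra}
\begin{equation}\label{gap}
\ra^*\ra\ge\zeta(1-p),\qquad \ra\ra^*\ge\zeta .
\end{equation}
The free Pauli and Dirac operators, self-adjoint in $L^2(\R^3;\C^n)$ with $n=2$ and
$n=4$ respectively, are
\[
H_0=\Sigma^2,\qquad D_0=\begin{pmatrix}m&\Sigma\\ \Sigma&-m\end{pmatrix},
\qquad\text{where}\quad
\Sigma=\begin{pmatrix}\Pi_3&\ra^*\\ \ra&-\Pi_3\end{pmatrix},\quad m>0 .
\]
Thus $H_0=\diag(\ra^*\ra,\ra\ra^*)+\Pi_3^2$ and $D_0^2=\diag(H_0,H_0)+m^2$. Since
$H_0=\sum_j\Pi_j^2+\diag(-b,b)$ and $b$ is bounded, the domains of $H_0$ and $D_0$
embed continuously in $H^1_{\rm loc}$.

Scalar products are linear in the first argument, and $(\ee_j)$ is the standard basis
of $\C^n$. For $T$ compact and self-adjoint, $n_+(r,T)$ is the number of eigenvalues
of $T$ larger than $r>0$. By min--max it is monotone in $T$, and a perturbation of
rank $d$ changes it by at most $d$.

Section 2 states the results. Section 3 contains the facts on Toeplitz operators and
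the two propositions. Sections 4 and 5 apply them to the Pauli and Dirac operators.
The appendix computes the multiplicities.

\section{Statement of the main results}

Throughout, $V(x)$ is a measurable Hermitian $n\times n$ matrix such that
\begin{equation}\label{decay}
\|V(x)\|\le C\langle x_{12}\rangle^{-m_{12}}\mathrm e^{-2\delta\langle x_3\rangle}
\end{equation}
for some $m_{12},\delta>0$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. With
$|V|=(V^2)^{1/2}$, set
\[
U_j=\int_\R V_{jj}\,dx_3,\qquad W_j=\int_\R |V|_{jj}\,dx_3,\qquad U=U_1,\quad W=W_1 .
\]
These are functions of $x_{12}$, and $|U_j|\le W_j=O(\langle x_{12}\rangle^{-m_{12}})$.

First let $n=2$ and $H=H_0+V$. Its resonances are written $z=k^2$ with
$0<|k|<\epsilon<\min(\delta,\sqrt\zeta)$; see Definition~\ref{def}. Fix any
$r_0\in(0,\epsilon)$. Let $N(r)$ be the number of resonances with $r<|k|\le r_0$, and
$N^\pm(r)$ the number of those with $k\in\pm i(r,r_0]$, all counted with multiplicity.
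Asymptotic notation refers to $r\searrow0$.

\begin{theo}[Upper bound]\label{up}
Assume \eqref{decay} with $n=2$.
\begin{enumerate}
\item[(i)] Every resonance of $H$ with $|k|$ small enough has $\Rea k=0$.
\item[(ii)] For each $\eta\in(0,1)$,
\begin{equation}\label{main}
n_+\big(r,\tfrac12p(\mp U-\eta W)p\big)-O_\eta(1)\le N^\pm(r)\le
n_+\big(r,\tfrac12p(\mp U+\eta W)p\big)+O_\eta(1).
\end{equation}
\item[(iii)] $N(r)\le 2n_+(r,pWp)+O(1)$. In the cases {\rm(A)}, {\rm(B)}, {\rm(C)} of
Lemma~\ref{raikov}, $n_+(r,pWp)$ is respectively $O(r^{-2/m_{12}})$,
$O(\varphi_\beta(r))$ and $O(|\ln r|/\ln|\ln r|)$.
\end{enumerate}
\end{theo}

\begin{theo}[Asymptotics]\label{asy}
Assume \eqref{decay} with $n=2$, and that $U=W$ is not almost everywhere zero. For
every real $e\ne0$, the resonances of $H_0+eV$ have the following properties.
\begin{enumerate}
\item[(i)] If $|k|$ is small enough, then $\Rea k=0$ and $e\Ima k<0$.
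\item[(ii)] There is a sequence $r_l\searrow0$ such that
$N(r_l)=n_+\big(r_l,\frac{|e|}2pWp\big)(1+o(1))$.
\item[(iii)] In the cases {\rm(A)}, {\rm(B)}, {\rm(C)} of Lemma~\ref{raikov},
$N(r)=n_+\big(r,\frac{|e|}2pWp\big)(1+o(1))$.
\end{enumerate}
\end{theo}

Now let $n=4$ and $D=D_0+V$. The resonances near $\pm m$ are written
$z=\pm m(1+k^2)/(1-k^2)$ with $0<|k|<\epsilon$, where $\epsilon$ is fixed in Section 5.

\begin{theo}[Dirac operator]\label{dirac}
Assume \eqref{decay} with $n=4$. Near $m$, Theorems~\ref{up} and \ref{asy} hold for $D$
and $D_0+eV$ as stated. Near $-m$, Theorem~\ref{up} holds with $(U,W)$ replaced by
$(-U_3,W_3)$, and Theorem~\ref{asy} holds with $(U,W)$ replaced by $(U_3,W_3)$ and with
$e\Ima k>0$ in {\rm(i)}.
\end{theo}

\begin{rem}
These statements contain Theorems 2.1--2.4 of \cite{Sa}. There the number of resonances
with $r<|k|<2r$ is bounded by $O(n_+(r,pWp)|\ln r|)+O(1)$; the asymptotics exclude a
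discrete set of values of $e$; and the localization is $\Rea k=o(|k|)$. The condition
$U_j=W_j$ holds if $V\ge0$, and also under the weaker assumption
$(\operatorname{sign}V)\ee_j=\ee_j$ of \cite[Remarks 2.1, 2.2]{Sa}. If $W=0$, then
Theorem~\ref{up} shows that there is no resonance with small $|k|$.
\end{rem}

\begin{rem}
In \cite{Sa} the main term is printed as $n_+(r,\frac12pWp)$. This is our formula
provided $W$ is computed from the actual perturbation $eV$. If $W$ is computed from
$V$, the two expressions are still equivalent in cases (B) and (C). In case (A) their
ratio tends to $|e|^{2/\alpha}$, so the factor $|e|$ is needed.
\end{rem}

\section{Definitions and auxiliary results}

\subsection{Toeplitz operators}

\begin{lem}\label{toep}
Let $0\le W=O(\langle x_{12}\rangle^{-m_{12}})$ and $q>\max(1,2/m_{12})$. Then $pWp$ is
compact and $n_+(r,pWp)=O(r^{-q})$. Unless $W=0$ a.e., $n_+(r,pWp)\to\infty$.
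\end{lem}

\begin{proof}
If $\phi\in\ker\ra$, then $\mathrm e^{\tilde\varphi}\phi$ lies in the corresponding
space for the constant field $b_0$, whose reproducing kernel equals $b_0/2\pi$ on the
diagonal. So $|\phi(y)|^2\le c\|\phi\|^2$ with $c$ independent of $y\in\R^2$. By
Bessel's inequality, $\sum_j|\phi_j(y)|^2\le c$ for every orthonormal family in
$\ker\ra$. Hölder's inequality then gives
\[
\sum_j\langle W\phi_j,\phi_j\rangle^q\le\sum_j\int W^q|\phi_j|^2\le c\int W^q<\infty .
\]
Taking the $\phi_j$ in the spectral subspace of $pWp$ for $(r,\infty)$ proves the first
assertion. A nonzero element of $\ker\ra$ has isolated zeros. Hence, unless $W=0$
a.e., $pWp$ is injective on $\ker\ra$ and has infinite rank.
\end{proof}

The next result is quoted. It involves no resonances, and serves only for the explicit
rates in Theorem~\ref{up}(iii) and for the regular variation of $n_+(r,pWp)$ in
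Theorem~\ref{asy}(iii).

\begin{lem}[Raikov {\cite[Lemmas 3.3--3.5]{Ra}}]\label{raikov}
Let $0\le W\in L^\infty(\R^2)$. Then $n_+(r,pWp)=\Phi(r)(1+o(1))$ in each of the
following cases.
\begin{enumerate}
\item[(A)] The operator $\ra^*\ra$ has an integrated density of states, $W\in C^1$, and
as $|y|\to\infty$ one has $W=O(|y|^{-\alpha})$, $\nabla W=O(|y|^{-\alpha-1})$ and
$W(y)=u_0(y/|y|)|y|^{-\alpha}(1+o(1))$, with $\alpha>0$ and
$0\not\equiv u_0\in C(\mathbb S^1)$. Here
$\Phi(r)=\frac{b_0}{4\pi}r^{-2/\alpha}\int_{\mathbb S^1}u_0^{2/\alpha}$.
\item[(B)] $\ln W(y)=-\mu|y|^{2\beta}(1+o(1))$ as $|y|\to\infty$, with $\mu,\beta>0$.
Here
\[
\Phi(r)=\varphi_\beta(r):=\begin{cases}
\frac12b_0\,\mu^{-1/\beta}|\ln r|^{1/\beta},&\beta<1,\\
|\ln r|/\ln(1+2\mu/b_0),&\beta=1,\\
\frac\beta{\beta-1}|\ln r|/\ln|\ln r|,&\beta>1.\end{cases}
\]
\item[(C)] $W$ has compact support and is bounded below by a positive constant on a
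nonempty open set. Here $\Phi(r)=|\ln r|/\ln|\ln r|$.
\end{enumerate}
\end{lem}

\subsection{Characteristic values}

Let $K,L,S:\mathcal X\to\mathcal Y$ be bounded operators between Hilbert spaces, with
$K$ compact, and let $J=J^*=J^{-1}$ act in $\mathcal X$. Consider a norm convergent
series
\begin{equation}\label{F}
F(w)=J+w^{-1}K^*K+G_0+wG_1+w^2G_2+\cdots,\qquad 0<|w|<\epsilon,
\end{equation}
with compact self-adjoint coefficients $G_j$. In particular $F(w)^*=F(\bar w)$. We
assume:
\begin{enumerate}
\item[(a)] $F(w)$ is invertible for some $w$;
\item[(b)] $G_1=K^*L+L^*K-S^*S$;
\item[(c)] if $F(w)u\to0$ and $\langle F(w)u,u\rangle=O(w^3)$ as $w\to0$, then $u=0$.
\end{enumerate}
A \emph{characteristic value} is a point $w$ where $\ker F(w)\ne\{0\}$. By (a) and the
analytic Fredholm theorem \cite[Theorem VI.14]{RS}, $F^{-1}$ is meromorphic in the
punctured disc. Its poles are the characteristic values, so they form a discrete set
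there.

\begin{prop}\label{real}
There is $r_1>0$ such that every characteristic value with $0<|w|\le r_1$ is real and
satisfies
\begin{equation}\label{neg}
\langle F'(w)u,u\rangle<0\qquad\text{for all nonzero }u\in\ker F(w).
\end{equation}
\end{prop}

\begin{proof}
For a unit vector $u\in\ker F(w)$ put $h(w,u)=\|w^{-1}Ku\|^2-\langle G_1u,u\rangle$.
Since $|\Ima w^j|\le j|w|^{j-1}|\Ima w|$, the series \eqref{F} gives, uniformly in $u$,
\begin{align*}
0=\Ima\langle F(w)u,u\rangle&=-(\Ima w)\big(h(w,u)+O(|w|)\big),\\
\langle F'(w)u,u\rangle&=-h(w,u)+O(|w|)\qquad\text{if $w$ is real.}
\end{align*}
So it suffices to bound $h$ below by a positive constant for small $|w|$.

If this is impossible, there are $w_j\to0$ and unit vectors $u_j\in\ker F(w_j)$ with
$\limsup h(w_j,u_j)\le0$. Put $\phi_j=w_j^{-1}Ku_j$. By (b),
\begin{align*}
h(w_j,u_j)&=\|\phi_j\|^2+\|Su_j\|^2-2\Rea\langle w_j\phi_j,Lu_j\rangle\\
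&\ge\tfrac12\|\phi_j\|^2+\|Su_j\|^2-2|w_j|^2\|L\|^2 .
\end{align*}
Hence $\phi_j\to0$ and $Su_j\to0$. The equation $F(w_j)u_j=0$ now reads
$Ju_j=-G_0u_j+o(1)$. As $G_0$ is compact, a subsequence of $(u_j)$ converges to a unit
vector $u$, and $(J+G_0)u=0$, $Ku=0$, $Su=0$. Therefore
\begin{equation}\label{Fu}
F(w)u=wK^*Lu+w^2G_2u+O(w^3).
\end{equation}
Pairing with $u_j$, we find along the subsequence
\[
0=w_j^{-2}\langle u_j,F(\bar w_j)u\rangle
=\langle\phi_j,Lu\rangle+\langle u_j,G_2u\rangle+O(|w_j|)
\longrightarrow\langle u,G_2u\rangle .
\]
Thus $\langle G_2u,u\rangle=0$. Since $Ku=0$, \eqref{Fu} gives
$\langle F(w)u,u\rangle=O(w^3)$, and also $F(w)u\to0$. This contradicts (c).
\end{proof}

By \eqref{neg} and Lemma~\ref{index}, the multiplicity of a characteristic value with
$|w|\le r_1$, defined as an index, equals $\dim\ker F(w)$. Fix $r_0<\epsilon$, and let
$\mathcal N^\pm(r)$ be the total multiplicity of the characteristic values in
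$\pm(r,r_0]$.

\begin{prop}\label{count}
For each $\eta\in(0,1)$,
\[
n_+\big(r,K(\mp J-\eta)K^*\big)-O_\eta(1)\le\mathcal N^\pm(r)\le
n_+\big(r,K(\mp J+\eta)K^*\big)+O_\eta(1).
\]
\end{prop}

\begin{proof}
Choose $w_0\in(0,\epsilon)$ with $F(w_0)$ invertible, and put
\[
\tau(w)=w^{-1}-w_0^{-1},\qquad X(w)=F(w)-\tau(w)K^*K .
\]
Then $X-J$ is compact and holomorphic in the whole disc, and $X(w_0)=F(w_0)$. By the
analytic Fredholm theorem there is $r_2\in(0,\min(r_1,w_0))$ such that $X(w)$ is
invertible for $0<|w|\le r_2$. For real $w$ in this range, $\tau(w)$ has the sign of
$w$, and
\[
M(w)=I+\tau(w)KX(w)^{-1}K^*
\]
is a self-adjoint compact perturbation of the identity. Let $\nu(w)$ be the number of
its negative eigenvalues.

The map $u\mapsto\phi=Ku$ is a bijection from $\ker F(w)$ onto $\ker M(w)$, with
inverse $\phi\mapsto-\tau X^{-1}K^*\phi$. For such $u\neq0$ and $\phi$ we have
$X^{-1}K^*\phi=-u/\tau$, so
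\[
\langle M'\phi,\phi\rangle=-\frac{\tau'}{\tau}\|Ku\|^2-\frac1\tau\langle X'u,u\rangle
=-\frac1\tau\langle F'u,u\rangle .
\]
By \eqref{neg}, this has the sign of $w$. By first-order perturbation theory
\cite[Chapters II and VII]{Ka}, the eigenvalues of $M$ that vanish at $w$ are analytic,
and their derivatives are the eigenvalues of the form $\langle M'\cdot,\cdot\rangle$ on
$\ker M(w)$. Hence, as $|w|$ increases, $\nu$ drops by $\dim\ker F(w)$ at each
characteristic value and is constant in between. The total multiplicity in
$\pm(r,r_2]$ is therefore $\nu(\pm r)-\nu(\pm r_2)$, and
\[
\mathcal N^\pm(r)=\nu(\pm r)+O(1).
\]

It remains to estimate $\nu$. Choose a self-adjoint operator $B$ of finite rank $d$ with
$\|X(0)-B-J\|\le\eta/4$. Then $\|(X(0)-B)^{-1}-J\|\le\eta/3$, and $w\tau(w)\to1$ as
$w\to0$. So for small real $w$ the self-adjoint operator
$Z(w)=w\tau(w)(X(w)-B)^{-1}$ satisfies
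\[
J-\eta\le Z(w)\le J+\eta .
\]
The difference $X^{-1}-(X-B)^{-1}=-X^{-1}B(X-B)^{-1}$ has rank at most $d$. Thus $M(w)$
differs from $I+w^{-1}KZ(w)K^*$ by an operator of rank at most $d$, and
\[
\big|\nu(\pm r)-n_+\big(r,\mp KZ(\pm r)K^*\big)\big|\le d .
\]
The monotonicity of $n_+$ completes the proof.
\end{proof}

\section{Resonances of the Pauli operator near $0$}

\subsection{Resonances}\label{sres}

Put $k=iw$, so that the energy is $\lambda(w)=-w^2$. For $\Rea w>0$ let
$R_0(w)=(H_0-\lambda(w))^{-1}$ and, where it exists, $R(w)=(H-\lambda(w))^{-1}$. The
projection $\mathrm P=p\otimes\ee_1\ee_1^*$ reduces $H_0$, and
\begin{equation}\label{split}
R_0(w)=p\otimes g_w+(H_0-\lambda(w))^{-1}(I-\mathrm P),
\end{equation}
where $g_w$ acts in $x_3$ as convolution with
$g_w(t)=(2w)^{-1}\mathrm e^{-w|t|}\,\ee_1\ee_1^*$. By \eqref{gap}, the last term of
\eqref{split} is holomorphic and \emph{even} in the disc $|w|<\epsilon$. The
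coefficients of $w^{-1}$ and of $w$ in $2g_w(t-t')$ are
\begin{equation}\label{coef}
\ee_1\ee_1^*\qquad\text{and}\qquad \ee_1\ell(t')^*+\ell(t)\ee_1^*-s(t)s(t')^*,
\end{equation}
with $\ell(t)=\frac12t^2\ee_1$ and $s(t)=t\,\ee_1$.

Let $\omega(x_3)=\mathrm e^{-\delta\langle x_3\rangle}$. The kernel
$w\,\omega(t)g_w(t-t')\omega(t')$ is holomorphic in $|w|<\epsilon$ with values in
$L^2(\R^2)$. So $w\,\omega R_0(w)\omega$ extends holomorphically to this disc. Write
$V=vJv$, where $v=|V|^{1/2}$ and $J=\operatorname{sign}V$, with the convention
$\operatorname{sign}0=1$. By \eqref{decay}, $v/\omega$ is bounded. Hence
\[
F(w)=J+vR_0(w)v
\]
extends to $0<|w|<\epsilon$, with at most a simple pole at $0$. For $\Rea w>0$ and
$\lambda(w)\notin\R$, the resolvent identity gives
\begin{equation}\label{res}
F^{-1}=J-JvRvJ,\qquad R=R_0-R_0vF^{-1}vR_0 .
\end{equation}

\begin{lem}\label{check}
The function $F$ has the form \eqref{F} and satisfies {\rm(a)--(c)}. Moreover
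\[
KJK^*=\tfrac12pUp,\qquad KK^*=\tfrac12pWp .
\]
\end{lem}

\begin{proof}
For $0<w<\epsilon$, $\lambda(w)$ is a real point of the resolvent set of $H_0$, so
$vR_0(w)v$ is self-adjoint. It is compact by Rellich's theorem, because $R_0(w)$ maps
$L^2$ continuously into $H^1_{\rm loc}$, and $v$ is bounded and tends to $0$ at infinity.
The Laurent coefficients are successive norm limits as $w\searrow0$, so they too are
compact and self-adjoint.

For a polynomial $f:\R\to\C^n$, define the bounded operator
$K_f:L^2(\R^3;\C^n)\to L^2(\R^2)$ by
\[
K_fu=2^{-1/2}\,p\int_\R f(x_3)^*(vu)(\cdot,x_3)\,dx_3 .
\]
Then $K_f^*K_{\tilde f}=v(p\otimes T)v$, where $T$ has the kernel
$\frac12f(t)\tilde f(t')^*$. Take $K=K_{\ee_1}$, $L=K_\ell$ and $S=K_s$. The even term
in \eqref{split} contributes nothing to odd powers of $w$, so \eqref{coef} gives
\eqref{F} and (b). In particular $K^*K$ is compact, hence so is $K$. The formulas for
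$KJK^*$ and $KK^*$ follow from $vJv=V$ and $v^2=|V|$. Condition (a) follows from
\eqref{res}.

Let $u$ be as in (c) and put $\psi_w=R_0(w)vu$ for $0<w<\epsilon$. The analytic function
$\langle F(w)u,u\rangle$ is $O(w^3)$, so
\[
\lambda'(w)\|\psi_w\|^2=\frac d{dw}\langle F(w)u,u\rangle=O(w^2).
\]
Since $\lambda'(w)/w$ has a nonzero limit at $0$, we get $\psi_w\to0$. Also
$H_0\psi_w=vu+\lambda(w)\psi_w\to vu$. As $H_0$ is closed, $vu=0$. Then $F(w)u=Ju$,
and $F(w)u\to0$ forces $u=0$.
\end{proof}

By \eqref{res}, $\omega R(w)\omega$ extends meromorphically to $0<|w|<\epsilon$ and has
the same poles as $F^{-1}$.

\begin{defi}[as in \cite{Sa}]\label{def}
The \emph{resonances} of $H$ near $0$ are the poles of this extension, labelled by
$k=iw$. The multiplicity of a resonance is the index of $I+JvR_0v=JF$ along a small
circle around it (see the appendix).
\end{defi}

The constant factor $J$ does not change the index. So the resonances are the
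characteristic values of $F$, with the same multiplicities.

\subsection{Proof of Theorem \ref{up}}

By Lemma~\ref{check}, (i) is Proposition~\ref{real} and (ii) is
Proposition~\ref{count}. By (i), $N(r)=N^+(r)+N^-(r)+O(1)$. Since
$\frac12(\mp U+\eta W)\le W$, the bound in (iii) follows from (ii). The rates are read
from Lemma~\ref{raikov}; in case (A), \eqref{decay} forces $\alpha\ge m_{12}$. \qed

\subsection{Proof of Theorem \ref{asy}}

Apply Theorem~\ref{up} to $eV$, for which $(U,W)$ becomes $(eW,|e|W)$. On the half-axis
$e\Ima k>0$, the operator on the right of \eqref{main} is
$\frac12(\eta-1)|e|\,pWp\le0$. This half-axis therefore carries only finitely many
resonances with $|k|\le r_0$, and (i) follows.

On the other half-axis, the operators in \eqref{main} are $\frac12(1\mp\eta)|e|\,pWp$.
Put $\mathfrak n(r)=n_+(r,\frac{|e|}2pWp)$. Given $\theta>1$, take $\eta=1-1/\theta$.
Since $1+\eta\le\theta$, we obtain for all small $r$
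\begin{equation}\label{sand}
\mathfrak n(\theta r)-C_\theta\le N(r)\le\mathfrak n(r/\theta)+C_\theta .
\end{equation}

By Lemma~\ref{toep}, $\mathfrak n(r)\to\infty$ and $\mathfrak n(r)=O(r^{-q})$. Hence
there are arbitrarily small $r$ with
\[
\mathfrak n(r/\theta)\le\theta^{2q+2}\,\mathfrak n(\theta r).
\]
Indeed, otherwise iteration would give
$\mathfrak n(\theta^{-2j}r')\ge\theta^{(2q+2)j}$ for some $r'>0$ and all $j$, against
the bound $O(r^{-q})$. For $\theta=1+1/l$, choose such a value $r_l<1/l$, so small that
\eqref{sand} holds and $\mathfrak n(r_l)\ge lC_\theta$. As $\mathfrak n$ is monotone,
\[
\theta^{-2q-2}-1/l\le N(r_l)/\mathfrak n(r_l)\le\theta^{2q+2}+1/l ,
\]
which proves (ii).

In the cases of Lemma~\ref{raikov},
$\mathfrak n(\theta^{\pm1}r)/\mathfrak n(r)\to\theta^{\mp\gamma}$, with
$\gamma=2/\alpha$ or $\gamma=0$. Divide \eqref{sand} by $\mathfrak n(r)$, let
$r\searrow0$, and then let $\theta\searrow1$. This proves (iii). \qed

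\section{Resonances of the Dirac operator near $\pm m$}

\subsection{Resonances}

Near $m$, put $k=iw$ and
\[
\lambda(w)=m\frac{1-w^2}{1+w^2},\qquad \rho(w)=\frac{2mw}{1+w^2},\qquad
\text{so that}\quad m^2-\lambda^2=\rho^2 .
\]
Fix $\epsilon\in(0,1)$ so small that $|\rho(w)|<\delta$ and
$|\lambda(w)|^2<m^2+\zeta$ for $|w|\le\epsilon$. The projection
$\mathrm P=p\otimes(\ee_1\ee_1^*+\ee_3\ee_3^*)$ reduces $D_0$. By \eqref{gap},
$D_0^2\ge m^2+\zeta$ on $\ker\mathrm P$, so $(D_0-\lambda(w))^{-1}(I-\mathrm P)$ is
holomorphic and even in the disc.

On the range of $\mathrm P$, in the basis $(\ee_1,\ee_3)$, $D_0$ acts as
$\left(\begin{smallmatrix}m&\Pi_3\\ \Pi_3&-m\end{smallmatrix}\right)$. Its resolvent
there is $(D_0+\lambda)(\Pi_3^2+\rho^2)^{-1}$, and $\Rea\rho>0$ when $\Rea w>0$. Thus
\eqref{split} holds for $D_0$ with
\[
g_w(t)=\frac12\,\mathrm e^{-\rho(w)|t|}
\begin{pmatrix}1/w&i\operatorname{sign}t\\ i\operatorname{sign}t&-w\end{pmatrix}.
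\]
The coefficients of $w^{-1}$ and of $w$ in $2g_w(t-t')$ are $\ee_1\ee_1^*$ and
\[
\begin{pmatrix}2m^2(t-t')^2&-2im(t-t')\\-2im(t-t')&-1\end{pmatrix}.
\]
They have the form \eqref{coef}, with
\[
\ell(t)=2m^2t^2\,\ee_1-2imt\,\ee_3,\qquad s(t)=2mt\,\ee_1-i\,\ee_3 .
\]
Finally, $\lambda(w)\in(0,m)$ lies in the resolvent set of $D_0$ for $0<w<\epsilon$, and
$\lambda'(w)/w\to-4m$ as $w\to0$. These are all the facts used in
Subsection~\ref{sres}. So Lemma~\ref{check} and Definition~\ref{def} apply with
$D_0,D$ in place of $H_0,H$. The resonances near $-m$ are defined in the same way, with
the energy $-\lambda(w)$.

\subsection{Proof of Theorem \ref{dirac}}

Near $m$, the proofs of Theorems~\ref{up} and \ref{asy} apply unchanged. Near $-m$, use
the unitary matrix $\Gamma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
written in $2\times2$ blocks. It satisfies $\Gamma^*D_0\Gamma=-D_0$, so
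\[
\Gamma^*(D_0+V+\lambda)\Gamma=-(D_0+\widetilde V-\lambda),\qquad
\widetilde V=-\Gamma^*V\Gamma .
\]
Conjugation by $\Gamma$ also takes $I+Jv(D_0+\lambda)^{-1}v$ to the operator $JF$ built
from $\widetilde V$ near $m$. Hence the resonances of $D_0+V$ near $-m$ are those of
$D_0+\widetilde V$ near $m$, with the same $k$ and the same multiplicities. Since
$\widetilde V_{11}=-V_{33}$ and $|\widetilde V|_{11}=|V|_{33}$, Theorem~\ref{up} holds
with $(-U_3,W_3)$. For Theorem~\ref{asy}, apply the result near $m$ to the potential
$\Gamma^*V\Gamma$ with coupling constant $-e$. \qed

\section{Appendix}

The index of $F$ along a small positively oriented circle around a characteristic value
$w_1$ is $\frac1{2\pi i}\operatorname{tr}\oint F'(w)F(w)^{-1}dw$.

\begin{lem}\label{index}
Let $F$ be as in \eqref{F}. If $w_1$ is a real characteristic value at which
\eqref{neg} holds, then the index equals $\dim\ker F(w_1)$.
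\end{lem}

\begin{proof}
Let $E$ be the orthogonal projection onto $\ker F(w_1)$. Then
\[
F(w)=\widetilde F(w)\big(I-E+(w-w_1)E\big),
\]
where $\widetilde F$ is holomorphic near $w_1$ and
$\widetilde F(w_1)=F(w_1)+F'(w_1)E$. Suppose $\widetilde F(w_1)u=0$. Pairing with $Eu$
and using \eqref{neg} gives $Eu=0$. Then $F(w_1)u=0$, so $u=Eu=0$. Being an injective
compact perturbation of $J$, $\widetilde F(w_1)$ is invertible. Consequently
\[
F'F^{-1}=\widetilde F'\widetilde F^{-1}+(w-w_1)^{-1}\widetilde FE\widetilde F^{-1},
\]
and the residue at $w_1$ has trace $\operatorname{rank}E$.
\end{proof}

\end{document}
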